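\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\asum}{\sideset{}{'}\sum}

\title{\Large\bfseries Dimension-free Berry--Esseen bounds for multivariate nonlinear statistics in convex distance}
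\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Berry--Esseen bound over convex sets, with an absolute constant, for a sum of independent random vectors perturbed by an arbitrary function of the observations. The sum contributes its Lyapunov term of any order between three and four. The remainder contributes its mean norm and the square root of its Efron--Stein sum. No factor depending on the dimension appears, and each of the three terms is of the correct order. This extends the recent dimension-free theorems of Ling and Zhilova from sums to nonlinear statistics. It removes the dimension factors from the fourth moment bound of Cai, Yang and Zhang and from the $L_2$ form of their third moment bound, and it can reduce their replacement term by a further factor $\sqrt d$. As applications, we obtain the optimal rate $d/\sqrt n$ for multivariate $U$-statistics and a larger admissible dimension for averaged nonsmooth stochastic approximation.
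\end{abstract}

\section{Introduction}

The accuracy of Gaussian approximation over convex sets determines how fast the dimension of a statistic may grow with the sample size. For sums of independent random vectors, the sharp dependence on the dimension has recently been found. Most estimators are only approximately such sums, and the available bounds for them still carry powers of the dimension. We show that these powers are unnecessary.

For random vectors $U,V$ in $\R^d$, let
\[
d_c(U,V):=\sup_A|\P(U\in A)-\P(V\in A)|,
\]
where $A$ ranges over the convex Borel sets. Let $W=\sum_{i=1}^nX_i$ have independent centered summands and covariance $I_d$, let $Z\sim\mathcal N(0,I_d)$, and put
\[
\ell_p:=\Big(\sum_{i=1}^n\E|X_i|^p\Big)^{1/(p-2)},\qquad 3\le p\le4 .
\]
\citet{B03,B05} proved that $d_c(W,Z)\le Cd^{1/4}\ell_3$, and \citet{R19} gave explicit constants. \citet{FK24} obtained the bound $Cd^{1/4}\ell_4$ up to a logarithm. The factor $d^{1/4}$ was removed by \citet{L26} for $p=3$ and by \citet{Z26} for all $p\in[3,4]$:
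\begin{equation}\label{eq:sums}
d_c(W,Z)\le C\ell_p .
\end{equation}
\citet{Z26} also proved matching lower bounds. In particular, the worst-case rate for i.i.d.\ isotropic vectors with bounded coordinate fourth moments is $d/\sqrt n$.

Now let $\xi_1,\dots,\xi_n$ be independent random elements, and consider a statistic
\begin{equation}\label{eq:setup}
T=W+D,\qquad W=\sum_{i=1}^nX_i,\qquad X_i=g_i(\xi_i),\qquad D=D(\xi_1,\dots,\xi_n),
\end{equation}
where all maps are measurable with values in $\R^d$, and
\begin{equation}\label{eq:norm}
\E X_i=0,\qquad \sum_{i=1}^n\Var(X_i)=I_d .
\end{equation}
Write $D^{\{i\}}$ for the value of $D$ after $\xi_i$ is replaced by an independent copy. For $d=1$, \citet{CS07} bounded $d_c(T,Z)$ by a multiple of $\ell_3+\E|WD|+\sum_i\E|X_i(D-D^{\{i\}})|$. \citet{SZ22} proved a multivariate version with leading term $d^{1/2}\ell_3$. The closest results to ours are Theorems~2.1 and~2.4 of \citet{CYZ26}. The first states that
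\begin{equation}\label{eq:cyz1}
d_c(T,Z)\le C\Big(d^{1/4}\ell_3+qd^{1/(2q)}\sum_{i}\|X_i\|_s\|D-D^{\{i\}}\|_r+\|D\|_{3/2}\Big)
\end{equation}
for $q\ge2$, $r\ge3/2$ and $s>1$ with $1/q+1/r+1/s=1$. The second states that
\begin{equation}\label{eq:cyz2}
\begin{aligned}
d_c(T,Z)\le C\Big\{&d^{1/4}\ell_4+(1+\log d)\sum_i\|X_i\|_4\|D-D^{\{i\}}\|_2\\
&+d^{1/8}\Big(\sum_i\|X_i\|_4^2\|D-D^{\{i\}}\|_2\Big)^{1/2}+\E|D|\Big\}.
\end{aligned}
\end{equation}

These bounds depend on the dimension in two ways. There are the explicit factors. There is also a hidden one: since $\sum_i\|X_i\|_2^2=d$, the sum $\sum_i\|X_i\|_2\|D-D^{\{i\}}\|_2$ is $\sqrt d$ times $(\sum_i\E|D-D^{\{i\}}|^2)^{1/2}$ when the observations play symmetric roles. Can the explicit factors be removed, as in \eqref{eq:sums}? Can the hidden factor be removed as well? Both answers are yes. We prove that
\[
d_c(T,Z)\le C\Big\{\ell_p+\E|D|+\Big(\sum_{i=1}^n\E|D-D^{\{i\}}|^2\Big)^{1/2}\Big\},
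\]
and that observations carrying up to half of the covariance may be omitted from the last sum.

The proof first reduces the problem to functions of independent signs by conditioning on two copies of each observation. This reduction and the subsequent comparison for a smooth test function are due, for sums, to \citet{Z26}, who also combines convexity with Gaussian noise adapted to the summands. Smoothing at direction-dependent scales is used by \citet{L26}. We close the argument by a recursion on the best constant, as in \citet{B03}, \citet{R19} and \citet{CYZ26}. The new step is Proposition~\ref{prop:flow}. There the signs are gradually averaged out and replaced by Gaussian noise whose covariance depends on the discrete gradient of $D$. The use of a random running covariance is in the spirit of \citet{EMZ20}. The resulting cross terms are absorbed by adding a small square to the test function, a standard Bellman function device. We do not use \eqref{eq:sums}.

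Throughout, $|\cdot|$ is the Euclidean norm, $\|X\|_r=(\E|X|^r)^{1/r}$, and $\|\cdot\|_\F$ is the Frobenius norm of a matrix or tensor. For a positive definite matrix $G$, let $|u|_G=(u^\top Gu)^{1/2}$, let $\varphi_G$ be the density of $\mathcal N(0,G)$, and let $P_Gg(x)=\E g(x+G^{1/2}Z)$. The derivative in the direction $h$ is $\partial_h$. Unless stated otherwise, $C$, $c$ and the constants in $O(\cdot)$ are absolute.

Section~\ref{sec:main} states the main results and Section~\ref{sec:app} gives two applications. Their proofs are in Sections~\ref{sec:proof} and~\ref{sec:other}, respectively. Proposition~\ref{prop:flow} is proved in Appendix~\ref{app}.

\section{Main results}\label{sec:main}

For $J\subset\{1,\dots,n\}$, define
\[
\eta_J:=\Big(\sum_{i\notin J}\E|D-D^{\{i\}}|^2\Big)^{1/2},\qquad
\Lambda:=\sum_{i=1}^n\|X_i\|_2\|D-D^{\{i\}}\|_2 .
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:setup} and \eqref{eq:norm}. Let $3\le p\le4$, and let $J$ be any set, possibly empty, with $\sum_{i\in J}\Var(X_i)\preceq I_d/2$. Then
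\begin{equation}\label{eq:main}
d_c(T,Z)\le C\big(\ell_p+\E|D|+\eta_J\big),
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

A suitable choice of $J$ gives a bound in terms of $\Lambda$. We state it for a general covariance matrix.

\begin{corollary}\label{cor:main}
Assume \eqref{eq:setup}, $\E X_i=0$ and $\sum_i\Var(X_i)=\Sigma\succeq\kappa I_d$ with $\kappa>0$. Then, for $3\le p\le4$,
\[
d_c(T,\Sigma^{1/2}Z)\le C\Big(\frac{\ell_p}{\kappa^{p/(2p-4)}}+\frac{\E|D|}{\kappa^{1/2}}+\min\Big\{\frac{\eta_\varnothing}{\kappa^{1/2}},\frac{\Lambda}{\kappa}\Big\}\Big).
\]
\end{corollary}

\begin{remark}
Under \eqref{eq:norm}, the corollary gives $d_c(T,Z)\le C(\ell_p+\E|D|+\Lambda)$. For $p=3$, this is the endpoint $q=\infty$, $r=s=2$ of \eqref{eq:cyz1}, with $d^{1/4}$ and $qd^{1/(2q)}$ replaced by $1$ and $\|D\|_{3/2}$ replaced by $\E|D|$. It therefore implies \eqref{eq:cyz1} whenever $r,s\ge2$, which covers every use of \eqref{eq:cyz1} in the applications of \citet{CYZ26}. For $p=4$, it removes the factors $d^{1/4}$ and $1+\log d$ from \eqref{eq:cyz2}, together with the entire third term. For $D=0$, it recovers \eqref{eq:sums}, without explicit constants.
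\end{remark}

\begin{remark}
Each term in \eqref{eq:main} is of the correct order. For $\ell_p$, this follows from the lower bounds of \citet{Z26}, and for $\E|D|$ from taking $D$ constant. For the last term, let $X_i\sim\mathcal N(0,I_d/n)$ with $d$ large, define $a$ by $\P(Z_1>a)=1/d$, and set
\[
D_j=\theta\,(W_j-a+1/a)_+,\qquad 1\le j\le d,\quad 0<\theta\le1 .
\]
Then $T_j\le a$ exactly when $W_j\le a-\theta/\{(1+\theta)a\}$. The normal density on $[a-1/a,a]$ is of order $a/d$, so the set $(-\infty,a]^d$ shows that $d_c(T,Z)\ge c\theta$. The Gaussian Poincar\'e inequality gives $\eta_\varnothing^2\le2\theta^2d\,\P(Z_1>a-1/a)\le C\theta^2$. Moreover, $\E|D|\le C\theta/\sqrt{\log d}$, and $\ell_p\to0$ as $n\to\infty$. Thus $d_c(T,Z)\asymp\eta_\varnothing$ for large $n$, while the other two terms are of smaller order. Here $\Lambda=\sqrt d\,\eta_\varnothing$.
\end{remark}

\begin{remark}
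Theorem~\ref{thm:main} measures the replacement differences in $L_2$, and we do not claim that it contains the cases $r<2$ or $s<2$ of \eqref{eq:cyz1}. We do not know whether $\Lambda$ can be replaced by $\sum_i\E\{|X_i||D-D^{\{i\}}|\}$ with an absolute constant.
\end{remark}

\section{Applications}\label{sec:app}

We revisit two of the applications in \citet{CYZ26}. We use their moment estimates for the remainder, so the improvements come entirely from Theorem~\ref{thm:main}.

\subsection{Multivariate \texorpdfstring{$U$}{U}-statistics}

Let $\xi_1,\dots,\xi_n$ be i.i.d. For $1\le j\le d$, let $U_j$ be the $U$-statistic with a centered symmetric kernel $h_j$ of order $m_j\in[2,n]$ and variance $\sigma_j^2<\infty$. Put $h_{j,1}(x)=\E h_j(x,\xi_2,\dots,\xi_{m_j})$, and assume that $\lambda_j^2:=\E h_{j,1}(\xi_1)^2>0$. Define
\[
T=\Big(\frac{\sqrt n\,U_j}{m_j\lambda_j}\Big)_{j\le d},\qquad
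g=\Big(\frac{h_{j,1}}{\lambda_j}\Big)_{j\le d},\qquad
R_n^2=\sum_{j=1}^d\frac{(m_j-1)^2\sigma_j^2}{m_j(n-m_j+1)\lambda_j^2}.
\]

\begin{theorem}\label{thm:U}
If $\Sigma:=\Var(g(\xi_1))\succeq\kappa I_d$ with $\kappa>0$, then
\[
d_c(T,\Sigma^{1/2}Z)\le C\big(\kappa^{-1}n^{-1/2}\|g(\xi_1)\|_4^2+\kappa^{-1/2}R_n\big).
\]
\end{theorem}

\begin{remark}
Suppose that $\kappa^{-1}$ and the orders $m_j$ are bounded, $\|g(\xi_1)\|_4^4=O(d^2)$, and $\sum_j\sigma_j^2/\lambda_j^2=O(d^2)$. Then the bound is $O(d/\sqrt n)$. This rate is optimal, because additive kernels give sums of i.i.d.\ vectors, to which the lower bound of \citet{Z26} applies. \citet[Remark~3.13]{CYZ26} obtained $O(d^{5/4}/\sqrt n)$ under the stronger condition $\max_j\sigma_j^2/\lambda_j^2=O(1)$.
\end{remark}

\subsection{Polyak--Ruppert averaging for nonsmooth stochastic approximation}

We use the setting and notation of \citet[Section~3.1]{CYZ26}. Thus $\bar x_n$ is the average of a stochastic approximation scheme for an inclusion $0\in F(x_*)$, with stepsizes $\alpha_0k^{-\beta}$ and $\beta\in(2/3,1)$. The columns of $U\in\R^{d\times m}$ form an orthonormal basis of the tangent space of the active manifold $\mathcal M$ at $x_*$, and $\Sigma_n$ is the covariance of the linearized average. The constant $C_{\mathcal M}\ge1$ bounds the derivatives of the projection onto $\mathcal M$. The numbers $\tau_0$ and $\tau$ bound the $L_{12}$ norms of the initial error and of the innovations, and $\tau_1\ge1+\tau_0+\tau$ is defined in their Theorem~3.6.

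\begin{theorem}\label{thm:SA}
Under Assumptions~3.1--3.5 of \citet{CYZ26}, for all sufficiently large $n$,
\[
d_c\big(U^\top\sqrt n(\bar x_n-x_*),\Sigma_n^{1/2}Z_m\big)\le C\,C_{\mathcal M}^3\tau_1^4\,n^{1-3\beta/2},
\]
where $Z_m\sim\mathcal N(0,I_m)$ and $C$ depends only on the structural constants listed there.
\end{theorem}

\begin{remark}
The earlier bound has $\tau_1^5(1+\log m)$ in place of $\tau_1^4$. In the regime of \citet[Remark~3.8]{CYZ26}, where $\tau_1=O(\sqrt d)$, the error now tends to zero for $d=O(n^\gamma)$ with $\gamma<(3\beta-2)/4$, rather than $\gamma<(3\beta-2)/5$.
\end{remark}

\section{Proof of main results}\label{sec:proof}

We first record some Gaussian estimates and prove the theorem for functions of independent signs. The general case is then deduced by conditioning.

\subsection{Preliminary lemmas and propositions}

\begin{lemma}\label{lem:kernel}
Let $G\succeq\sigma^2I_d/16$ with $\sigma>0$, let $|h|\le6\sigma$, and let $\TT$ be a tensor of order $j\le7$. There is a function $k$, depending only on $G$, $h$ and $\TT$, such that for all bounded Borel $g$ and all $x$,
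\[
\langle\TT,\nabla^jP_Gg(x+h)\rangle=\int k(y)g(x+y)\varphi_G(y)\,dy,\qquad
\int k^2\varphi_G\le C\|\TT\|_\F^2\sigma^{-2j}.
\]
In particular,
\begin{equation}\label{eq:kernel}
|\langle\TT,\nabla^jP_Gg(x+h)\rangle|\le C\|\TT\|_\F\,\sigma^{-j}\{P_G(g^2)(x)\}^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\TT$ is symmetric. Take $k(y)=(-1)^j\langle\TT,\nabla^j\varphi_G(y-h)\rangle/\varphi_G(y)$. A linear change of variables reduces to $G=I_d$ and $|h|\le24$, and multiplies $\|\TT\|_\F$ by at most $(4/\sigma)^j$. The Hermite polynomial $H_\TT=(-1)^j\langle\TT,\nabla^j\varphi_{I_d}\rangle/\varphi_{I_d}$ satisfies $\E H_\TT(Z)^2=j!\|\TT\|_\F^2$. The claim now follows from
\[
\int k^2\varphi_{I_d}=e^{|h|^2}\E H_\TT(Z+h)^2,\qquad
H_\TT(z+h)=\sum_{l=0}^j\binom jlH_{\TT[h^{\otimes l}]}(z).\qedhere
\]
\end{proof}

We combine this lemma with the heat equation
\begin{equation}\label{eq:heat}
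\frac{d}{d\theta}P_{G+\theta E}\,g=\frac12\langle E,\nabla^2P_{G+\theta E}\,g\rangle .
\end{equation}
For example, if $|g|\le1$ and $G,G'\succeq I_d/16$, then
\begin{equation}\label{eq:tv}
|P_Gg(x)-P_{G'}g(x')|\le C(|x-x'|+\|G-G'\|_\F).
\end{equation}
We also use the Gaussian $L_1$ Poincar\'e inequality $\E|g(Z)-\E g(Z)|\le\sqrt{\pi/2}\,\E|\nabla g(Z)|$; see \citet{P86}. It implies that, for Lipschitz $g\ge0$,
\begin{equation}\label{eq:cheeger}
\P\{g(x+G^{1/2}Z)=0\}\ge\tfrac12\quad\Longrightarrow\quad P_Gg(x)\le3P_G(|\nabla g|_G)(x).
\end{equation}

For a nonempty convex set $A\ne\R^d$, the signed distance $r$ to $\partial A$, taken negative in the interior, is convex and satisfies $|\nabla r|=1$ almost everywhere. The next lemma is the perimeter bound of \citet{N03}. We include a short proof.

\begin{lemma}\label{lem:shell}
If $Y$ is Gaussian with any mean and covariance $\Gamma\succ0$, then for $v\in\R$ and $u>0$,
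\[
\P\{v\le r(Y)\le v+u\}\le3u\|\Gamma^{-1}\|_\F^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $R=\|\Gamma^{-1}\|_\F^{-1/2}$. We may assume that $u\le R$. Let $\psi\in C^1(\R)$ vanish on $(-\infty,v]$, with $\psi''=1$ on $(v,v+u)$, $\psi''=-u/R$ on $(v+u,v+u+R)$, and $\psi''=0$ afterwards. Then $\psi'\ge0$ and $0\le\psi\le uR$. Since $r$ is convex, $\Delta\psi(r)\ge\one\{v\le r\le v+u\}-u/R$ in the sense of distributions. Integrating against the density $\varphi$ of $Y$ bounds the probability by
\[
u/R+uR\|\Delta\varphi/\varphi\|_{L_2(\varphi)}=u/R+\sqrt2\,uR\|\Gamma^{-1}\|_\F\le3u/R.\qedhere
\]
\end{proof}

For the rest of this subsection, let $\eps=(\eps_1,\dots,\eps_n)$ be uniform on $\{-1,1\}^n$, and let
\begin{equation}\label{eq:cube}
T=\sum_{i}\eps_ia_i+D(\eps),\quad \E D=0,\quad \sum_ia_ia_i^\top=I_d,\quad \max_i|a_i|\le\gamma,\quad \sum_i|a_i|^4\le\gamma^2,
\end{equation}
where $a_i\in\R^d$ and $\gamma>0$ are deterministic. Extend $D$ to $[-1,1]^n$ as a multilinear function. Let $v_i$ be its $i$th partial derivative, and put $\eta^2=\sum_i\E|v_i(\eps)|^2$. Define
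\[
\tau_i=\gamma^{1/2}|a_i|^{3/2},\qquad B=\sum_i\tau_ia_ia_i^\top,\qquad S=\gamma\sum_i|a_i|a_ia_i^\top .
\]
The matrix $B$ will be the covariance of an added noise, and $S$ will define the metric in which test functions are Lipschitz. We have
\begin{equation}\label{eq:BS}
0\prec B\preceq S,\qquad \|B\|_\F\le\|S\|_\F\le\gamma^2,\qquad \|S^{-1/2}B\|_\F\le\gamma .
\end{equation}
Indeed, $\tau_i\le\gamma|a_i|$. If $A_0,A_1,A_2$ have columns $a_i$, $(\gamma|a_i|)^{1/2}a_i$ and $|a_i|a_i$, respectively, then $S=\gamma A_2A_0^\top=A_1A_1^\top$ and $B=A_1A_2^\top$. Here $\|A_2\|_\F\le\gamma$, while $A_0$ and $S^{-1/2}A_1$ have operator norm one.

For $t\ge0$, put
\[
\beta_i=\beta_i(t)=e^{-(t-\tau_i)_+},\qquad \beta\eps=(\beta_i\eps_i)_{i\le n},\qquad T_t=\sum_i\beta_i\eps_ia_i+D(\beta\eps).
\]
For a multilinear function $g$, the value $g(\beta\eps)$ is the conditional expectation of $g(\eps')$ given $\eps$, where $\eps'$ is obtained by resampling each $\eps_i$ independently with probability $1-\beta_i$. Thus $T_t$ is obtained from $T$ by averaging out the signs, with the $i$th sign left untouched until time $\tau_i$.

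The following proposition is the main step. Its proof, given in Appendix~\ref{app}, does not use convexity.

\begin{proposition}\label{prop:flow}
Assume \eqref{eq:cube}. Let $f:\R^d\to[0,1]$ be Lipschitz, and let $s:\R^d\to[0,1]$ be a Borel function with $|\nabla f|_S\le s$ almost everywhere. Then
\[
|\E P_Bf(T)-\E f(Z)|\le C(\gamma+\eta)+C\sup_{0\le t\le1}\sup_{y\in\R^d}\E s(T_t+y).
\]
\end{proposition}

\begin{proposition}\label{prop:cube}
Under \eqref{eq:cube}, $d_c(T,Z)\le C(\gamma+\eta)$.
\end{proposition}

\begin{proof}
Fix $n$ and $d$, and let $K_n$ be the supremum of $d_c(T,Z)/(\gamma+\eta)$ over all choices satisfying \eqref{eq:cube}. It is finite because $n\gamma^2\ge\sum_i|a_i|^2\ge1$.

For $0\le t\le1$, the matrix $\Gamma_t=\sum_i\beta_i^2a_ia_i^\top$ satisfies $\Gamma_t\succeq e^{-2}I_d$. Hence $\Gamma_t^{-1/2}T_t$ is of the form \eqref{eq:cube}, with $\gamma$ replaced by $e^2\gamma$ and, by Jensen's inequality, with $\eta$ replaced by at most $e\eta$. Therefore
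\begin{equation}\label{eq:rec}
d_c(T_t,\Gamma_t^{1/2}Z)\le\delta:=e^2K_n(\gamma+\eta).
\end{equation}

Fix a nonempty convex Borel set $A\ne\R^d$ and a number $L\ge12$. Let $r$ be the signed distance to $\partial A$ in the norm $L^{-1}|S^{-1/2}x|$, and put $\rho=r_+$ and $\bar\rho=P_{3B}\rho$. These three functions are convex, their gradients satisfy $|\cdot|_B\le|\cdot|_S\le1/L$, and $\rho\le\bar\rho$.

If $Y\sim\mathcal N(y,\Gamma)$ with $\Gamma\succeq e^{-2}I_d$, then
\begin{equation}\label{eq:gauss}
\P\{-1\le r(Y)\le20\}\le CL\gamma,\qquad \E(\bar\rho-\rho)(Y)\le C\gamma .
\end{equation}
The first bound is Lemma~\ref{lem:shell} for $L^{-1}S^{-1/2}Y$, whose inverse covariance has Frobenius norm at most $e^2L^2\gamma^2$. For the second, put $G_u=\Gamma+uB$. Gaussian integration by parts and \eqref{eq:BS} give
\[
\frac{d}{du}P_{G_u}\rho(y)=\frac12\E\big\langle BG_u^{-1/2}Z,\nabla\rho(y+G_u^{1/2}Z)\big\rangle
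\le\frac1{2L}\|S^{-1/2}BG_u^{-1/2}\|_\F\le\gamma ,
\]
and we integrate over $u\in[0,3]$.

We now choose the test functions. Let $\psi$ be continuous, equal to $1$ on $[0,2/3]$, linear on $[2/3,5/6]$, and $0$ afterwards. Set
\begin{align*}
f^+&=\psi\Big(\frac{\rho}{1+\bar\rho}\Big),& s^+&=\frac{12}{L(1+\bar\rho)}\one\{0<f^+<1\},\\
f^-&=\min\{1,(-r)_+\},& s^-&=L^{-1}\one\{-1<r\le0\}.
\end{align*}
Then $|\nabla f^\pm|_S\le s^\pm\le1$ almost everywhere. We claim that
\begin{equation}\label{eq:sandwich}
P_Bf^--3P_Bs^-\le\one_A\le P_Bf^++3P_Bs^+ .
\end{equation}
Let $\zeta\sim\mathcal N(0,B)$. If $x\notin A$, then $r(x+\zeta)+r(x-\zeta)\ge2r(x)\ge0$. So $f^-(x+\zeta)=0$ with probability at least $1/2$, and \eqref{eq:cheeger} gives the left inequality. If $x\in A$, convexity gives
\[
\E\rho(x+\zeta)\le\tfrac12\E\rho(x+2\zeta)=\tfrac12\E\bar\rho(x+\zeta).
\]
Thus $(\rho-\frac23\bar\rho)(x+\zeta)$ has nonpositive mean, and its variance is at most $4/L^2$ by the Gaussian Poincar\'e inequality. It is therefore at most $2/3$, which means that $f^+(x+\zeta)=1$, with probability at least $1-9/L^2\ge1/2$. Applying \eqref{eq:cheeger} to $1-f^+$ gives the right inequality. The remaining cases of \eqref{eq:sandwich} follow from $0\le f^\pm\le1$.

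If $f^+>0$ and $\rho>20$, then $\bar\rho>1.2\rho-1>1.1\rho+1$. Consequently,
\begin{gather}
f^+\le\one\{r\le20\}+\one\{\bar\rho-\rho>1\},\label{eq:fplus}\\
s^+\le\frac CL\Big(\one\{0<r\le20\}+\int_{20}^\infty\one\{\rho\le u,\ \bar\rho>u+1\}\frac{du}{u^2}\Big),\label{eq:splus}
\end{gather}
where \eqref{eq:splus} uses $\int_\rho^{1.1\rho}u^{-2}du=1/(11\rho)$. Each set in \eqref{eq:splus}, and the set defining $s^-$, is a difference of two convex sets. By \eqref{eq:gauss} and Markov's inequality, each has probability at most $CL\gamma$ under $\mathcal N(y,\Gamma_t)$. Hence \eqref{eq:rec} gives
\begin{equation}\label{eq:sbound}
\sup_{0\le t\le1}\sup_y\E s^\pm(T_t+y)\le C(\gamma+\delta/L).
\end{equation}
Since $T_0=T$, the same bound holds for $\E P_Bs^\pm(T)$. Also, by \eqref{eq:gauss} and \eqref{eq:fplus},
\[
\E f^+(Z)\le\P(Z\in A)+CL\gamma,\qquad \E f^-(Z)\ge\P(Z\in A)-CL\gamma .
\]
Combining these estimates with \eqref{eq:sandwich}, \eqref{eq:sbound} and Proposition~\ref{prop:flow}, we obtain
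\[
|\P(T\in A)-\P(Z\in A)|\le C(L+K_n/L)(\gamma+\eta).
\]
Thus $K_n\le CL+CK_n/L$. Taking $L=\max\{12,2C\}$ shows that $K_n$ is bounded by an absolute constant.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\ell=\ell_p$. We may assume that $\ell\le1$ and that $\E|D|$ and $\eta_J$ are finite. Let $\xi_i^+,\xi_i^-$ be independent copies of $\xi_i$, let $\eps_i$ be independent uniform signs, and realize $\xi_i$ as $\xi_i^{\eps_i}$. Put $Y_i=\{g_i(\xi_i^+)-g_i(\xi_i^-)\}/2$. Call $i$ \emph{free} if $i\notin J$ and $|Y_i|\le8\ell$. Let $\mathcal G$ be generated by all the pairs $(\xi_i^+,\xi_i^-)$ and by the signs of the indices that are not free. Given $\mathcal G$, the free signs are independent and uniform. Set
\[
a_i=Y_i\one\{i\text{ is free}\},\qquad m_i=X_i-\eps_ia_i=\E(X_i\mid\mathcal G),\qquad m=\sum_im_i,\qquad \Gamma=\sum_ia_ia_i^\top .
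\]
We have $\E Y_iY_i^\top=\Var(X_i)/2$ and $\sum_i\E|Y_i|^p\le\ell^{p-2}$. Therefore
\[
\sum_i\E|Y_i|^2\one\{|Y_i|>8\ell\}\le\frac18,\qquad \sum_i\E|a_i|^4\le8\ell^2 .
\]
By the assumption on $J$ and by independence, $\bar\Gamma:=\E\Gamma\succeq I_d/8$ and $\E\|\Gamma-\bar\Gamma\|_\F^2\le8\ell^2$. In particular, $\Gamma\succeq I_d/16$ outside an event of probability at most $C\ell$.

Put $\bar D=\E(D\mid\mathcal G)$. On the event $\Gamma\succeq I_d/16$, apply Proposition~\ref{prop:cube} conditionally to $\Gamma^{-1/2}(T-m-\bar D)$, with $\gamma=128\ell+16(\sum_i|a_i|^4)^{1/2}$. Then $\E\gamma\le C\ell$. Flipping $\eps_i$ replaces $\xi_i$ by an independent copy, and free indices lie outside $J$. So the conditional value of $\eta$, restricted to this event, has mean at most $2\eta_J$. Next use \eqref{eq:tv} to replace $\mathcal N(m+\bar D,\Gamma)$ by $\mathcal N(m,\bar\Gamma)$. For every convex Borel set $A$, with $h=P_{\bar\Gamma}\one_A$, this gives
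\begin{equation}\label{eq:cond}
|\P(T\in A)-\E h(m)|\le C(\ell+\E|D|+\eta_J).
\end{equation}

The vectors $m_i$ are independent and centered, with $\sum_i\Var(m_i)=I_d-\bar\Gamma$ and $\sum_i\E|m_i|^p\le\ell^{p-2}$. Let $z_i\sim\mathcal N(0,\Var(m_i))$ be independent of each other and of everything else. Then $\E h(\sum_iz_i)=\P(Z\in A)$ and $\E|z_i|^p\le C\E|m_i|^p$. By \eqref{eq:kernel}, $\|\nabla^3h\|_\F$ and $\|\nabla^4h\|_\F$ are at most $C$, so $\|\nabla^3h(x)-\nabla^3h(y)\|_\F\le C|x-y|^{p-3}$.

Let $S_\theta$ be the sum whose $i$th term is $m_i$ with probability $\theta$ and $z_i$ otherwise, independently over $i$. Let $S_\theta^{(i)}$ omit the $i$th term. Taylor expansion gives
\begin{align*}
\frac{d}{d\theta}\E h(S_\theta)&=\sum_i\E\{h(S^{(i)}_\theta+m_i)-h(S^{(i)}_\theta+z_i)\}\\
&=\frac16\sum_i\big\langle\E\nabla^3h(S^{(i)}_\theta),\E m_i^{\otimes3}\big\rangle+O(\ell^{p-2})
=\frac16\Big\langle\E\nabla^3h(S_\theta),\sum_i\E m_i^{\otimes3}\Big\rangle+O(\ell^{p-2}).
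\end{align*}
For a tensor $\TT$ of order three with $\|\TT\|_\F=1$, we have $|\langle\TT,m_i^{\otimes3}\rangle|\le|m_i|^2\|\TT[m_i]\|_\F$ and $\sum_i\E\|\TT[m_i]\|_\F^2\le1$. Splitting at $|m_i|=\ell$ and using the Cauchy--Schwarz inequality,
\[
\Big\|\sum_i\E m_i^{\otimes3}\Big\|_\F\le\Big(\sum_i\E|m_i|^4\one\{|m_i|\le\ell\}\Big)^{1/2}+\sum_i\E|m_i|^3\one\{|m_i|>\ell\}\le2\ell .
\]
Since $\ell^{p-2}\le\ell$, it follows that $|\E h(m)-\P(Z\in A)|\le C\ell$. Together with \eqref{eq:cond}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Suppose first that $\Sigma=I_d$ and $\Lambda<\infty$, and let
\[
J=\{i:\|D-D^{\{i\}}\|_2>2\Lambda\|X_i\|_2\}.
\]
Then $\sum_{i\in J}\|X_i\|_2^2\le1/2$, so $J$ is admissible in Theorem~\ref{thm:main}, and $\eta_J^2\le2\Lambda^2$. The empty set is also admissible. This proves the claim for $\Sigma=I_d$. In general, apply this case to $\Sigma^{-1/2}T$, using the affine invariance of $d_c$ and the bound $|\Sigma^{-1/2}x|\le\kappa^{-1/2}|x|$.
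\end{proof}

\section{Proofs of other results}\label{sec:other}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
Take $X_i=n^{-1/2}g(\xi_i)$ and $D=T-\sum_iX_i$. By \citet[Lemma~5.4]{CYZ26}, which rests on \citet[Lemma~10.1]{CGS11},
\[
\E|D|^2\le R_n^2,\qquad \E|D-D^{\{i\}}|^2\le4R_n^2/n .
\]
Thus $\E|D|+\eta_\varnothing\le3R_n$. Since $\ell_4=n^{-1/2}\|g(\xi_1)\|_4^2$, Corollary~\ref{cor:main} with $p=4$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SA}]
Here $C$ may depend on the structural constants. \citet[Section~5.1]{CYZ26} write
\[
\Sigma_n^{-1/2}U^\top\sqrt n(\bar x_n-x_*)=\sum_{i=1}^{n-1}X_i+D,
\]
where $X_i$ is a linear function of the $i$th innovation, \eqref{eq:norm} holds in $\R^m$, and $D$ depends on the innovations and on the independent initial point $x_0$. Their Lemmas~5.1 and~5.2 give, for large $n$,
\begin{gather*}
\|X_i\|_4\le C\tau n^{-1/2},\qquad \|D\|_{3/2}\le C(\tau_0n^{-1/2}+C_{\mathcal M}^2\tau_1^4n^{1/2-\beta}),\\
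\|D-D^{\{i\}}\|_2\le CC_{\mathcal M}^3\tau_1^4n^{-1/2}i^{1-3\beta/2}.
\end{gather*}
Regard $x_0$ as an additional observation with zero linear summand, and let $J$ consist of its index. Since $2-3\beta>-1$, we get $\eta_J\le CC_{\mathcal M}^3\tau_1^4n^{1-3\beta/2}$. The terms $\ell_4\le C\tau^2n^{-1/2}$ and $\E|D|$ satisfy the same bound because $\beta<1$. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:flow}}\label{app}

Put $\lambda=\gamma+\eta$. We may assume that $\lambda\le c_0$, where $c_0\le1$ is the absolute constant chosen in Step~1. Call $i$ \emph{active} at time $t$ if $\tau_i<t$, and let $\sum'$ denote summation over active indices. Set
\[
\sigma=\sigma_t=(1-e^{-2t})^{1/2},\qquad \bar a=\min\{\gamma,(t^2/\gamma)^{1/3}\},\qquad \omega=e^{-t}\bar a\,\sigma^{-3}.
\]
Since $\frac12\min\{t,1\}\le\sigma^2\le2\min\{t,1\}$ and $\tau_i\le\gamma^2\le1$, every active index satisfies
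\begin{equation}\label{eq:active}
|a_i|\le\bar a,\qquad \bar a^2\le\gamma^{1/2}\bar a^{3/2}\le2\sigma^2,\qquad \beta_i\le e^{1-t}.
\end{equation}
Moreover, $\omega\le C\gamma^{-1/3}t^{-5/6}$ for $t\le\gamma^2$, and $\omega\le C\gamma t^{-3/2}$ for $t\ge\gamma^2$. Hence
\begin{equation}\label{eq:omega}
\int_0^\infty\omega\,dt\le C,\qquad \int_1^\infty\omega\,dt\le C\gamma .
\end{equation}

\smallskip\noindent
\textit{Step 1. The interpolating function.}
Let $\pi_t(v)=v(1+|v|^2/\sigma_t^2)^{-1/2}$. Then $|\pi_t(v)|\le\min\{|v|,\sigma\}$, and the first two derivatives of $\pi_t$ are bounded by $1$ and $C/\sigma$. For a $d\times n$ matrix $V$ with columns $V_i$, put
\[
\alpha_i=\beta_ia_i,\qquad w_i=\beta_i\pi_t(V_i),\qquad b_i=b_i(t,V)=\alpha_i+w_i .
\]
For active $i$, we have $|b_i|\le3\beta_i\sigma$. Define the covariance matrix
\[
M_t(V)=B+2\int_0^t\sum_{i:\tau_i<u}b_i(u,V)b_i(u,V)^\top du .
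\]
Since $\sigma^2\le1-\beta_i^2+2\tau_i$, we have $M_t(0)=\sum_i(\tau_i+1-\beta_i^2)a_ia_i^\top\succeq\sigma^2I_d/2$. For $\|V\|_\F\le1$,
\begin{equation}\label{eq:dM}
\|d_VM_t[H]\|_\F\le C\sigma^2\|H\|_\F,\qquad \|d_V^2M_t[H,H]\|_\F\le C\sigma^2\|H\|_\F^2 .
\end{equation}
For the first bound, note that the matrix with columns $b_i(u,V)$ has operator norm at most $Ce^{-u}$, and that its derivative in the direction $H$ has Frobenius norm at most $Ce^{-u}\|H\|_\F$. The second bound follows term by term from $|b_i|\le3\beta_i\sigma_u$ and the bounds on $\pi_u$. We can therefore fix $c_0\in(0,1]$ so that
\[
G=G_t(V):=M_t(V)-\sigma^2I_d/8\succeq\sigma^2I_d/8\qquad\text{whenever }\|V\|_\F\le c_0 .
\]
Let $\chi=\chi(V)\in[0,1]$ be a fixed smooth function of $\|V\|_\F^2$, equal to $1$ at $0$ and vanishing for $\|V\|_\F\ge c_0/2$. For either choice of sign, define
\[
N=P_{\sigma^2I_d/8}f,\qquad F=\pm N+\lambda N^2,\qquad \Psi_t(x,V)=\chi(V)^2P_GF(x).
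\]
By \eqref{eq:heat}, $\partial_tF=\frac18e^{-2t}(\Delta F-2\lambda|\nabla N|^2)$, and hence
\begin{equation}\label{eq:dt}
\partial_t\Psi=\asum_i\partial_{b_i}^2\Psi-\frac\lambda4e^{-2t}Q,\qquad Q:=\chi^2P_G(|\nabla N|^2)(x).
\end{equation}
Here and below, $\nabla$ and $\partial_h$ act on $x$.

At a given point $(x,V)$, introduce the seminorm $[u]=\chi\{P_G((\partial_uF)^2)(x)\}^{1/2}$ on $\R^d$. Since $|\partial_uF|\le3|\partial_uN|$, $|\nabla N|\le C/\sigma$ and $\sum_ia_ia_i^\top=I_d$,
\begin{equation}\label{eq:semi}
[u]\le3|u|Q^{1/2}\le C\chi|u|/\sigma,\qquad \asum_i\big([\alpha_i]^2+[w_i]^2\big)\le Ce^{-2t}Q .
\end{equation}
By \eqref{eq:heat} and \eqref{eq:dM}, a derivative in $V$ falls either on $\chi^2$ or on the covariance. In the latter case it produces two derivatives in $x$, paired with a matrix of Frobenius norm $O(\sigma^2)$. Thus \eqref{eq:kernel}, applied to $F$, gives the uniform bounds
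\begin{equation}\label{eq:unif}
\|\nabla^j\Psi\|_\F\le C\sigma^{-j}\quad(j\le5),\qquad
|d_V^2\partial_h^j\Psi[H,H]|\le C(|h|/\sigma)^j\|H\|_\F^2\quad(j\le2).
\end{equation}
Applied to $\partial_uF$, it gives, for $|h|\le6\sigma$ and $j\le2$,
\begin{equation}\label{eq:loc}
|\partial_{h_1}\cdots\partial_{h_j}\partial_u\Psi(x+h,V)|+\|d_V\partial_{h_1}\cdots\partial_{h_j}\partial_u\Psi(x+h,V)\|_\F\le C[u]\prod_{l=1}^j\frac{|h_l|}{\sigma},
\end{equation}
where $[u]$ is evaluated at $(x,V)$.

\smallskip\noindent
\textit{Step 2. Differentiation in time.}
From now on, take $x=T_t$ and $V=V^t:=(v_i(\beta\eps))_{i\le n}$. Let $(h_i,H_i)$ be the change in $(T_t,V^t)$ when $\eps_i$ is flipped. By multilinearity,
\[
h_i=-2\eps_i\beta_i(a_i+V_i),\qquad \frac{d}{dt}(T_t,V^t)=\frac12\asum_i(h_i,H_i).
\]
A flip preserves the law of $\eps$, so $\E\|V+H_i\|_\F^2=\E\|V\|_\F^2$. It follows that $\frac{d}{dt}\E\|V^t\|_\F^2=-\frac12\sum_i'\E\|H_i\|_\F^2$, and therefore
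\begin{equation}\label{eq:energy}
\E\|V^t\|_\F^2\le\eta^2,\qquad \int_0^\infty\asum_i\E\|H_i\|_\F^2\,dt\le2\eta^2 .
\end{equation}
Put $\Psi^i=\Psi-\frac13\partial_{\alpha_i}^2\Psi$. The coefficient $1/3$ will cancel the fourth-order term in Step~4. Again by invariance under flips, $\E\Psi^i(x+h_i,V+H_i)=\E\Psi^i(x,V)$. Hence, by \eqref{eq:dt}, for all but finitely many $t>0$,
\begin{equation}\label{eq:deriv}
\frac{d}{dt}\E\Psi_t(T_t,V^t)=-\frac\lambda4e^{-2t}\E Q+\asum_i\E\mathcal R_i,
\end{equation}
where
\[
\mathcal R_i=\partial_{b_i}^2\Psi+\frac12\partial_{h_i}\Psi+\frac12d_V\Psi[H_i]-\frac12\big\{\Psi^i(x+h_i,V+H_i)-\Psi^i(x,V)\big\}.
\]
Functions written without arguments are evaluated at $(x,V)$.

\smallskip\noindent
\textit{Step 3. The terms involving the remainder.}
We simplify $\mathcal R_i$ in three stages. Let $\Phi(z)=z^3$ for $0\le z\le1$ and $\Phi(z)=3z-2$ for $z\ge1$. This function is convex and increasing, and
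\[
|v-\pi_t(v)|/\sigma\le\Phi(|v|/\sigma),\qquad |\pi_t(v)|^3/\sigma^3\le\Phi(|v|/\sigma).
\]

First, replace $h_i$ by $\tilde h_i=-2\eps_ib_i$. By \eqref{eq:active} and \eqref{eq:unif}, both $\Psi$ and $\Psi^i$ are Lipschitz in $x$ with constant $C/\sigma$. The error is thus at most $Ce^{-t}\Phi(|V_i|/\sigma)$.

Second, remove $H_i$. By \eqref{eq:unif},
\[
\Psi^i(x+\tilde h_i,V+H_i)=\Psi^i(x+\tilde h_i,V)+d_V\Psi^i(x+\tilde h_i,V)[H_i]+O(\|H_i\|_\F^2).
\]
By \eqref{eq:loc}, $\|d_V\Psi^i(x+\tilde h_i,V)-d_V\Psi(x,V)\|_\F\le C([\alpha_i]+[w_i])$. By \eqref{eq:semi} and Young's inequality, the sum of these errors is at most
\[
C\asum_i\big\{\|H_i\|_\F^2+\|H_i\|_\F([\alpha_i]+[w_i])\big\}\le\frac C\lambda\asum_i\|H_i\|_\F^2+\frac\lambda4e^{-2t}Q .
\]
The last term is cancelled by the negative term in \eqref{eq:deriv}. What remains of $\mathcal R_i$ is $\mathcal J_i(b_i)$, where
\[
\mathcal J_i(b)=\partial_b^2\Psi-\eps_i\partial_b\Psi-\tfrac12\{\Psi^i(x-2\eps_ib,V)-\Psi^i(x,V)\}.
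\]

Third, replace $b_i$ by $\alpha_i$. Dropping the index $i$, the derivative of $\mathcal J$ at $b$ in the direction $w$ is
\[
\eps\big\{\partial_w\Psi(x-2\eps b,V)-\partial_w\Psi+2\eps\,\partial_b\partial_w\Psi\big\}-\frac\eps3\partial_w\partial_\alpha^2\Psi(x-2\eps b,V).
\]
The expression in braces is a second-order Taylor remainder. For $b$ on the segment $[\alpha,\alpha+w]$, \eqref{eq:loc} and \eqref{eq:semi} therefore bound this derivative by
\[
\frac{C|w|}{\sigma^2}\big(|b|\,[b]+|\alpha|\,[\alpha]\big)\le\frac{C|\alpha||w|}{\sigma^2}\Big([\alpha]+\frac{\chi|w|}{\sigma}\Big)+\frac{C|w|^3}{\sigma^3}.
\]
We have $|\alpha_i|\le Ce^{-t}\bar a$, $\sum_i'|w_i|[\alpha_i]\le C\|V\|_\F/\sigma$ and $\chi\sum_i'|w_i|^2\le\|V\|_\F$. Thus
\[
\asum_i|\mathcal J_i(b_i)-\mathcal J_i(\alpha_i)|\le C\omega\|V\|_\F+Ce^{-t}\sum_i\Phi(|V_i|/\sigma).
\]

Jensen's inequality gives $\E\Phi(|V_i|/\sigma)\le\E\Phi(|v_i(\eps)|/\sigma)$. Collecting the three errors and using \eqref{eq:energy}, we obtain
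\begin{equation}\label{eq:step3}
\frac{d}{dt}\E\Psi_t(T_t,V^t)\le\asum_i\E\mathcal J_i(\alpha_i)+\frac C\lambda\asum_i\E\|H_i\|_\F^2+C\omega\eta+Ce^{-t}\sum_i\E\Phi(|v_i(\eps)|/\sigma).
\end{equation}

\smallskip\noindent
\textit{Step 4. The terms involving the linear part.}
Expand $\Psi(x-2\eps_i\alpha_i,V)$ to fifth order and $\partial_{\alpha_i}^2\Psi(x-2\eps_i\alpha_i,V)$ to third order. The derivatives of orders one, two and four cancel, leaving
\begin{equation}\label{eq:taylor}
\mathcal J_i(\alpha_i)=\frac13\eps_i\partial_{\alpha_i}^3\Psi-\frac4{45}\eps_i\partial_{\alpha_i}^5\Psi+O\Big(\int_{-2}^2|\partial_{\alpha_i}^6\Psi(x+u\alpha_i,V)|\,du\Big).
\end{equation}
For $j=3,5$, \eqref{eq:unif}, the orthogonality of the signs and \eqref{eq:active} give
\begin{equation}\label{eq:odd}
\E\Big|\asum_i\eps_i\partial_{\alpha_i}^j\Psi\Big|\le\frac C{\sigma^j}\E\Big\|\asum_i\eps_i\alpha_i^{\otimes j}\Big\|_\F\le\frac C{\sigma^j}\Big(\asum_i|\alpha_i|^{2j}\Big)^{1/2}\le C\gamma\omega .
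\end{equation}

For the sixth derivatives, fix $|u|\le2$ and omit the indices with $a_i=0$. Put $\bar s=P_{\sigma^2I_d/8}\,s$ and $G_0=G_t(0)$. The hypothesis on $f$ gives
\[
\sum_i\gamma|a_i|(\partial_{\alpha_i}F)^2\le|\nabla F|_S^2\le9\bar s^{\,2}.
\]
Lemma~\ref{lem:kernel} provides deterministic functions $k_i$ such that
\[
\partial_{\alpha_i}^6P_{G_0}F(x+u\alpha_i)=\int k_i(y)\,\partial_{\alpha_i}F(x+y)\varphi_{G_0}(y)\,dy,\qquad \int k_i^2\varphi_{G_0}\le C(|\alpha_i|/\sigma)^{10}.
\]
Let $k=\{\sum_i'k_i^2/(\gamma|a_i|)\}^{1/2}$. By the Cauchy--Schwarz inequality in $i$ and \eqref{eq:active},
\begin{gather*}
\asum_i|\partial_{\alpha_i}^6P_{G_0}F(x+u\alpha_i)|\le3\int k(y)\bar s(x+y)\varphi_{G_0}(y)\,dy,\\
\int k\varphi_{G_0}\le\frac C{\sigma^5}\Big(\asum_i\frac{|\alpha_i|^{10}}{\gamma|a_i|}\Big)^{1/2}\le\frac{Ce^{-t}\gamma^{1/2}\bar a^{5/2}}{\sigma^5}\le C\omega .
\end{gather*}
Since $k$ is deterministic, the expectation of the sum on the left is at most $C\omega\mu(t)$, where $\mu(t)=\sup_y\E s(T_t+y)\le1$.

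It remains to pass from $G_0$ to $G$ on the event $\chi\ne0$. With $G_\theta=G_0+\theta(G-G_0)$, \eqref{eq:heat} gives
\[
P_GF-P_{G_0}F=\frac12\int_0^1\langle G-G_0,\nabla^2P_{G_\theta}F\rangle\,d\theta,\qquad \|G-G_0\|_\F\le C\sigma^2\|V\|_\F .
\]
Repeat the preceding calculation for each $G_\theta$, with the tensors $(G-G_0)\otimes\alpha_i^{\otimes5}$ and the bound $\bar s\le1$. It shows that the sum changes by at most $C\omega\|V\|_\F$. Together with \eqref{eq:taylor} and \eqref{eq:odd}, this yields
\begin{equation}\label{eq:step4}
\Big|\asum_i\E\mathcal J_i(\alpha_i)\Big|\le C\omega\{\gamma+\eta+\mu(t)\}.
\end{equation}

\smallskip\noindent
\textit{Step 5. Integration.}
For $z\ge0$, we have $\int_0^\infty e^{-t}\Phi(z/\sigma_t)\,dt\le Cz^2$. This follows from $\int_0^\infty\Phi(z/\sqrt t)\,dt=Cz^2$ for the range $t\le1$, and from $\Phi(z)\le3z^2$ for the range $t\ge1$. Integrate \eqref{eq:step3}, using \eqref{eq:omega}, \eqref{eq:energy}, \eqref{eq:step4} and $\eta^2/\lambda\le\lambda$. We get
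\begin{equation}\label{eq:final}
\lim_{t\to\infty}\E\Psi_t(T_t,V^t)-\lim_{t\downarrow0}\E\Psi_t(T_t,V^t)\le C\lambda+C\sup_{0\le t\le1}\mu(t).
\end{equation}
As $t\downarrow0$, we have $G\to B$ and $N\to f$ uniformly. Since $\E\{1-\chi(V^0)^2\}\le C\eta$, the second limit in \eqref{eq:final} is $\pm\E P_Bf(T)+O(\lambda)$. As $t\to\infty$, $T_t\to\E D=0$, and $V^t$ converges to a deterministic matrix $V^\infty$ with $\|V^\infty\|_\F\le\eta$. Since $M_\infty(0)=I_d+B$, \eqref{eq:BS} and \eqref{eq:dM} give $\|M_\infty(V^\infty)-I_d\|_\F\le C\lambda$. By \eqref{eq:tv}, the first limit is $\pm\E f(Z)+O(\lambda)$. Applying \eqref{eq:final} with both signs proves the proposition.\qed

\end{document}
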